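\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\Beta}{\boldsymbol{\eta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hcA}{\widehat{\cA}}
\newcommand{\hvarrho}{\widehat{\varrho}}
\newcommand{\dd}{\mathrm{d}}
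\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\distre}{\stackrel{\mathcal{D}}{=}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\mid}{\,|\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large
A short proof of stable convergence of conditional\\[1mm]
least squares estimators for supercritical CBI processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Barczy's stable limit theorem for the
conditional least squares estimators of the drift of a discretely observed
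supercritical continuous state branching process with immigration.
All three limits in the theorem come from one telescoping estimate for
characteristic functions.
\end{abstract}

\section{Introduction}

Least squares is a standard way of estimating the branching and immigration
means of a population observed at integer times. Wei and Winnicki \cite{WW}
studied it for Galton--Watson processes with immigration. For continuous state
and continuous time branching processes with immigration (CBI processes),
Huang et al.\ \cite{HMZ} found the limit distributions of weighted conditional
least squares (CLS) estimators.

In the supercritical case the limit laws depend on the random limit of the
normalized population, so stable convergence is the natural notion.
H\"ausler and Luschgy \cite[Theorem 8.2 and Chapter 10]{HL} proved a general
stable limit theorem for explosive processes and applied it to estimators of a
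Galton--Watson offspring mean. Barczy and Pap \cite{BP} extended the general
theorem to random vectors. From this extension Barczy \cite[Theorem 3.2]{Bar}
deduced the stable convergence of the unweighted CLS estimator of the two drift
parameters of a supercritical CBI process. His theorem gives a two-dimensional
mixed normal limit and, when the branching is deterministic, two further limits
at different rates: a random series and a normal law. His proof is the only one
known to us.

We prove the whole of Barczy's theorem directly from the definition of a CBI
process, see Theorem \ref{main}. No general stable limit theorem, martingale
central limit theorem or stochastic calculus is used. The deepest tools are the
martingale convergence theorem and L\'evy's continuity theorem. As by-products,
the initial value needs only a finite first moment, and a question on strong
consistency left open in \cite{Bar} is answered in Remark \ref{strong}.

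The method has two steps. First, up to a negligible term and a fixed random
matrix, the estimation error is a sum of the one-step prediction errors with
\emph{non-random} weights. This is the device of Anderson \cite{And} for
explosive autoregressions (see also Blumensaat \cite{Blu}). Second, we compute
the limiting characteristic function of any such sum by replacing its factors
one at a time, with the normalized population frozen at a fixed time. Since the
conditional cumulant function is affine in the state, the total error is
bounded by a constant times the remaining $L_1$-oscillation of the normalized
population. Termwise replacement goes back to Lindeberg \cite{Lin}, and products
of conditional characteristic functions are a classical tool, see Jakubowski
\cite{Jak} and, for branching processes, e.g., Marks and Mi\l o\'s \cite{MM}.
Our contribution is to combine these ideas so that one short lemma gives all
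three limits.

Section \ref{sec_CBI} describes the process, and Section \ref{sec_CLS} states
the theorem and the two steps. Section \ref{sec_comp} compares the argument with
the original one. The proofs occupy Sections
\ref{sec_prelim}--\ref{sec_key}, and Appendix \ref{app} contains the one fact
about stable convergence that we need.

We write $\NN=\{1,2,\ldots\}$, $\ZZ_+=\NN\cup\{0\}$, $\RR_+=[0,\infty)$,
$\CC_-=\{u\in\CC:\operatorname{Re}u\leq0\}$ and
$\|\xi\|_2=(\EE|\xi|^2)^{1/2}$. The relations $\xi_n=\oP(s_n)$ and
$\xi_n=\OP(s_n)$ mean that $\xi_n/s_n$ tends to zero in probability and is
tight, respectively. The letter $K$ stands for a finite constant that depends
only on the law of the process and may change at each occurrence.

\section{Preliminaries on CBI processes}\label{sec_CBI}

Fix $c,a\in\RR_+$, $b\in\RR$ and Borel measures $\nu,\mu$ on $(0,\infty)$ with
\begin{equation}\label{moments}
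 \int_0^\infty z^2\,\mu(\dd z)+\int_0^\infty(r+r^2)\,\nu(\dd r)<\infty .
\end{equation}
This is equivalent to admissibility of $(c,a,b,\nu,\mu)$ together with the
second moment condition on $\mu$ and $\nu$ imposed in \cite{Bar}. Put
\begin{align*}
 A&:=a+\int_0^\infty r\,\nu(\dd r), &
 B&:=b+\int_1^\infty(z-1)\,\mu(\dd z),\\
 C&:=2c+\int_0^\infty z^2\,\mu(\dd z), &
 D&:=\int_0^\infty r^2\,\nu(\dd r).
\end{align*}
The branching and immigration mechanisms are given, for $u\in\CC_-$, by
\[
 R(u):=Bu+cu^2+\int_0^\infty(\ee^{uz}-1-uz)\,\mu(\dd z),\qquad
 F(u):=au+\int_0^\infty(\ee^{ur}-1)\,\nu(\dd r).
\]

\begin{Def}\label{def_CBI}
A CBI process with parameters $(c,a,b,\nu,\mu)$ is a time-homogeneous Markov
process $(X_s)_{s\in\RR_+}$ on $\RR_+$ whose transition kernels satisfy
\[
 \int_{\RR_+}\ee^{uy}P_s(x,\dd y)
 =\exp\Bigl\{x\psi(s,u)+\int_0^sF(\psi(v,u))\,\dd v\Bigr\},
 \qquad s,x\in\RR_+,\ u\in\CC_-,
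\]
where $\psi(\cdot,u)$ is the $\CC_-$-valued solution of
$\partial_s\psi=R(\psi)$, $\psi(0,u)=u$.
\end{Def}

For existence, see Duffie et al.\ \cite[Theorem 2.7]{DFS}. Throughout the paper,
$(X_s)_{s\in\RR_+}$ is such a process, \eqref{moments} holds, and
\begin{equation}\label{standing}
 B>0\ \text{(supercriticality)},\qquad A>0,\qquad \EE(X_0)<\infty .
\end{equation}
Let $\cF_k:=\sigma(X_0,X_1,\ldots,X_k)$,
$\cF_\infty:=\sigma(X_k:k\in\ZZ_+)$, and
\[
 \varrho:=\ee^B>1,\qquad \cA:=\frac{A(\varrho-1)}{B},\qquad
 V:=\frac{C\varrho(\varrho-1)}{B}.
\]
The normalized population and the prediction errors are
\[
 Y_k:=\varrho^{-k}X_k,\quad k\in\ZZ_+,\qquad\quad
 M_k:=X_k-\varrho X_{k-1}-\cA,\quad k\in\NN.
\]

The next two lemmas are essentially known, see \cite{BLP} for the moments and
\cite{BPP1,BPP2} for the limit and its positivity. We prove both in
Section \ref{sec_prelim}.

\begin{Lem}\label{onestep}
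There are functions $g,h:\RR\to\CC_-$ vanishing at $0$ and a constant
$V_0\in\RR_+$ such that, for all $k\in\NN$,
\begin{gather}
 \EE(\ee^{\ii tM_k}\mid\cF_{k-1})=\exp\{X_{k-1}g(t)+h(t)\},
   \qquad t\in\RR,\label{affine}\\
 g(t)=-\tfrac12Vt^2+o(t^2),\qquad h(t)=-\tfrac12V_0t^2+o(t^2)
   \qquad\text{as } t\to0,\label{taylor}\\
 \EE(M_k\mid\cF_{k-1})=0,\qquad
 \EE(M_k^2\mid\cF_{k-1})=VX_{k-1}+V_0.\label{variance}
\end{gather}
If $C=0$, then $g=0$, $V_0=D(\varrho^2-1)/(2B)$ and
\begin{equation}\label{h0}
 h(t)=\int_0^1\int_0^\infty
 \bigl(\ee^{\ii tr\ee^{Bs}}-1-\ii tr\ee^{Bs}\bigr)\,\nu(\dd r)\,\dd s .
\end{equation}
\end{Lem}

\begin{Lem}\label{growth}
The sequence $(Y_k)$ converges almost surely to an $\cF_\infty$-measurable
random variable $w$ with $\PP(w>0)=1$. Moreover,
$\|Y_k-w\|_2\leq K\varrho^{-k/2}$ and $\|M_k\|_2\leq K\varrho^{k/2}$.
\end{Lem}

Our $w$ is the random variable denoted by $w_{X_0}$ in \cite{Bar}.

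\section{CLS estimators for supercritical CBI processes}\label{sec_CLS}

For $n\in\NN$, put
\[
 \Sigma_n:=\sum_{k=1}^nX_{k-1},\qquad
 Q_n:=\sum_{k=1}^nX_{k-1}^2-\frac{\Sigma_n^2}{n},\qquad
 U_n:=\sum_{k=1}^nM_k .
\]
On $\{Q_n>0\}$ the function $(x,y)\mapsto\sum_{k=1}^n(X_k-xX_{k-1}-y)^2$ has a
unique minimizer $(\hvarrho_n,\hcA_n)$, the CLS estimator of $(\varrho,\cA)$.
Substituting $X_k=\varrho X_{k-1}+\cA+M_k$ in the normal equations gives
\begin{equation}\label{normal}
 Q_n(\hvarrho_n-\varrho)=\sum_{k=1}^nX_{k-1}M_k-\frac{\Sigma_nU_n}{n},\qquad
 n(\hcA_n-\cA)=U_n-(\hvarrho_n-\varrho)\Sigma_n .
\end{equation}
Let $q(x):=\bigl(\int_0^1x^s\,\dd s\bigr)^{-1}$, $x>0$. This function is smooth,
$q(\varrho)=B/(\varrho-1)$ and $A=q(\varrho)\cA$. If $Q_n>0$ and
$\hvarrho_n>0$, then the CLS estimator of $(B,A)$ exists and equals
\[
 (\hB_n,\hA_n):=\bigl(\log\hvarrho_n,\ q(\hvarrho_n)\hcA_n\bigr).
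\]
Where the estimators do not exist, they may be defined in any measurable way.

\begin{Thm}\label{main}
Assume \eqref{moments} and \eqref{standing}. Then $(\hB_n,\hA_n)$ exists with
probability tending to $1$, and, as $n\to\infty$,
\begin{equation}\label{lim1}
 \begin{bmatrix}\ee^{Bn/2}(\hB_n-B)\\ n\ee^{-Bn/2}(\hA_n-A)\end{bmatrix}
 \to\bS^{1/2}\bN\qquad\text{$\cF_\infty$-stably},
\end{equation}
where
\[
 \bS:=\frac{1}{\varrho^3-1}
 \begin{bmatrix}
  \dfrac{(\varrho-1)(\varrho^2-1)^2}{B\varrho\,w}&-\varrho(\varrho-1)\\[3mm]
  -\varrho(\varrho-1)&\dfrac{B\varrho^2w}{\varrho-1}
 \end{bmatrix}
\]
and $\bN\distre\cN_2(\bzero,C\bI_2)$ is independent of $\cF_\infty$, hence of
$\bS$.

When $C=0$, we also have
\begin{gather}
 \ee^{Bn}(\hB_n-B)\to\frac{\varrho^2-1}{\varrho^2w}
   \sum_{j=0}^\infty\varrho^{-j}Z_j
   \qquad\text{$\cF_\infty$-stably},\label{lim2}\\
 n^{1/2}(\hA_n-A)\to N_1\distre
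   \cN\Bigl(0,\frac{B(\varrho^2-1)}{2(\varrho-1)^2}\,D\Bigr)
   \qquad\text{$\cF_\infty$-mixing}.\label{lim3}
\end{gather}
Here $N_1$ is independent of $\cF_\infty$, and $(Z_j)_{j\in\ZZ_+}$ is an i.i.d.\
sequence, independent of $\cF_\infty$, with characteristic function $\ee^h$ for
$h$ as in \eqref{h0}. We have $Z_j\distre M_1$, and the series in \eqref{lim2}
converges absolutely almost surely.
\end{Thm}

This is \cite[Theorem 3.2]{Bar}, with $\EE(X_0^2)<\infty$ relaxed to
$\EE(X_0)<\infty$. We deduce it in Section \ref{sec_main} from two lemmas.
To state the first, put
\[
 p_j:=(\varrho+1)\varrho^{-j},\qquad
 T_n:=\sum_{k=1}^np_{n+1-k}M_k,\qquad
 \bDelta:=\operatorname{diag}
   \Bigl(\frac{\varrho-1}{\varrho w},\frac{B}{\varrho-1}\Bigr).
\]

\begin{Lem}\label{linear}
Let $s_n:=\varrho^{n/2}$; if $C=0$, the choice $s_n:=1$ is also allowed.
Then $(\hB_n,\hA_n)$ exists with probability tending to $1$, $T_n=\OP(s_n)$, and
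\begin{equation}\label{expansion}
 \begin{bmatrix}\varrho^n(\hB_n-B)\\ n(\hA_n-A)\end{bmatrix}
 =\bDelta\begin{bmatrix}T_n\\ U_n-T_n\end{bmatrix}+\oP(s_n).
\end{equation}
\end{Lem}

The second lemma says that, in a sum with non-random weights, we may treat the
$M_k$ as conditionally independent, with $X_{k-1}$ in \eqref{affine} replaced by
$\varrho^{k-1}w$.

\begin{Lem}\label{key}
Let $t_{n,k}$, $1\leq k\leq n$, be real numbers such that $t_{n,k}\to0$ as
$n\to\infty$ for each fixed $k$. Suppose that, for some $G,H\in\CC_-$,
\[
 L:=\sup_{n\in\NN}\sum_{k=1}^n\varrho^{k-1}|g(t_{n,k})|<\infty,\qquad
 \sum_{k=1}^n\varrho^{k-1}g(t_{n,k})\to G,\qquad
 \sum_{k=1}^nh(t_{n,k})\to H .
\]
Then, for every bounded, complex-valued, $\cF_\infty$-measurable $\xi$,
\[
 \EE\Bigl(\xi\exp\Bigl\{\ii\sum_{k=1}^nt_{n,k}M_k\Bigr\}\Bigr)
 \to\EE\bigl(\xi\,\ee^{wG+H}\bigr)\qquad\text{as } n\to\infty .
\]
\end{Lem}

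Lemmas \ref{linear} and \ref{key} are proved in Sections \ref{sec_linear} and
\ref{sec_key}.

\section{Comparison of our proof with that of Barczy (2025)}\label{sec_comp}

Both proofs use the one-step formula \eqref{affine}, the normal equations and
the almost sure limits \eqref{as} below. The proof in \cite{Bar} then keeps the
random weights in $\sum_kX_{k-1}M_k$ and normalizes by random matrices. It
applies \cite[Theorem 1.4]{BP} once for \eqref{lim1} and once for \eqref{lim2},
checking four hypotheses each time. The checks involve Lenglart's inequality
and, for \eqref{lim1}, the central limit theorem with locally uniform
convergence of distinguished logarithms. For \eqref{lim3}, independence of the
$M_k$ is derived from a stochastic differential equation with jumps, and a
mixing limit theorem for ergodic martingale differences is applied. An extended
continuous mapping theorem then leads from $(\varrho,\cA)$ to $(B,A)$.

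We remove the random weights before taking any limit in law, which costs one
Cauchy--Schwarz inequality. After that, $g$ and $h$ are evaluated only at
non-random points, and the replacement errors can be summed over all generations
at once. Lemma \ref{key} therefore needs neither random normalization nor a
tightness hypothesis. It does not require geometric weights either, so it also
covers \eqref{lim3}, and it takes the place of both general limit theorems. The
moment formulas and the properties of $w$, which \cite{Bar} quotes from the
multi-type theory, are proved here as well.

\section{Proofs of Lemmas \ref{onestep} and \ref{growth}}\label{sec_prelim}

\noindent{\bf Proof of Lemma \ref{onestep}.}
By Definition \ref{def_CBI}, \eqref{affine} holds with
\[
 g(t):=\psi(1,\ii t)-\ii t\varrho,\qquad
 h(t):=\int_0^1F(\psi(s,\ii t))\,\dd s-\ii t\cA .
\]
These functions are $\CC_-$-valued because $\psi$ and $F$ are. Since
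$|\ee^y-1-y|\leq|y|^2/2$ on $\CC_-$, we have $|R(u)-Bu|\leq C|u|^2/2$ and, by
dominated convergence,
\[
 R(u)=Bu+\tfrac12Cu^2+o(|u|^2),\qquad F(u)=Au+\tfrac12Du^2+o(|u|^2)
\]
as $u\to0$ in $\CC_-$. If $|u|<\ee^{-B-C}$, then Gronwall's inequality, applied
as long as $|\psi|\leq1$, gives $|\psi(s,u)|\leq\ee^{B+C}|u|<1$ for all
$s\in[0,1]$. Inserting this in
\[
 \psi(s,u)=\ee^{Bs}u
  +\int_0^s\ee^{B(s-v)}\bigl(R(\psi(v,u))-B\psi(v,u)\bigr)\,\dd v
\]
yields $\psi(s,u)=\ee^{Bs}u+O(|u|^2)$, and inserting once more yields
\[
 \psi(s,u)=\ee^{Bs}u+\tfrac12\gamma(s)u^2+o(|u|^2),\qquad
 \gamma(s):=C\int_0^s\ee^{B(s+v)}\,\dd v,
\]
both uniformly in $s\in[0,1]$. As $\gamma(1)=V$ and
$\cA=A\int_0^1\ee^{Bs}\,\dd s$, this proves \eqref{taylor} with
$V_0:=\int_0^1(A\gamma(s)+D\ee^{2Bs})\,\dd s$.

Thus the law of $M_k$ given $X_{k-1}=x$ has characteristic function
$1-\frac12(Vx+V_0)t^2+o(t^2)$. Its second moment is finite by Fatou's lemma
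applied to $2(1-\cos ty)/t^2$, and comparing Taylor coefficients gives
\eqref{variance}. If $C=0$, then $R(u)=Bu$ and $\psi(s,u)=\ee^{Bs}u$, which
gives the remaining assertions.
\proofend

\medskip

\noindent{\bf Proof of Lemma \ref{growth}.}
Put $W_k:=\varrho^{-k}(X_k+A/B)$. Then $W_k-W_{k-1}=\varrho^{-k}M_k$, so $(W_k)$
is a positive martingale. Since $A>0$, \eqref{variance} gives
$\EE(M_k^2\mid\cF_{k-1})\leq K\varrho^kW_{k-1}$. Hence
$\EE(M_k^2\mid\cF_m)\leq K\varrho^kW_m$ for $m<k$, and
$\EE(M_k^2)\leq K\varrho^k$. The series in
$w:=W_0+\sum_{k\geq1}\varrho^{-k}M_k$ therefore converges almost surely and in
$L_2$. We have $w\geq0$, $\EE(w\mid\cF_m)=W_m$ and, by orthogonality,
\begin{equation}\label{tail}
 \EE\bigl((w-W_m)^2\mid\cF_m\bigr)\leq K\varrho^{-m}W_m .
\end{equation}
As $W_m-Y_m=\varrho^{-m}A/B$, only the positivity of $w$ remains to be shown.

Since $W_m\geq\varrho^{-m}A/B$, the right-hand side of \eqref{tail} is at most
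$KW_m^2$. The conditional Cauchy--Schwarz inequality gives
\[
 W_m^2\leq\EE(w^2\mid\cF_m)\,\PP(w>0\mid\cF_m)
      \leq(1+K)W_m^2\,\PP(w>0\mid\cF_m).
\]
So $\PP(w>0\mid\cF_m)\geq1/(1+K)$ for all $m$. By martingale convergence these
conditional probabilities tend almost surely to the indicator of $\{w>0\}$,
which must therefore equal $1$.
\proofend

\section{Proof of Theorem \ref{main}}\label{sec_main}

Existence is part of Lemma \ref{linear}. The three limits correspond to three
choices of weights in Lemma \ref{key}.

\medskip

{\sl Step 1 (proof of \eqref{lim1}):}
Let $\bv_j:=(p_j,1-p_j)^\top$, fix $\btheta\in\RR^2$, and take
$t_{n,k}:=\varrho^{-n/2}\langle\btheta,\bv_{n+1-k}\rangle$. Then
$\sum_kt_{n,k}M_k=\langle\btheta,\varrho^{-n/2}(T_n,U_n-T_n)^\top\rangle$ and
$\max_k|t_{n,k}|=O(\varrho^{-n/2})$. By \eqref{taylor},
$\sum_kh(t_{n,k})=O(n\varrho^{-n})$ and, uniformly in $k$,
\[
 \varrho^{k-1}g(t_{n,k})
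 =\bigl(-\tfrac12V+o(1)\bigr)\varrho^{-j}\langle\btheta,\bv_j\rangle^2,
 \qquad j=n+1-k .
\]
So Lemma \ref{key} applies with $H=0$ and
$G=-\frac12V\btheta^\top\bGamma\btheta$, where
\[
 \bGamma:=\sum_{j=1}^\infty\varrho^{-j}\bv_j\bv_j^\top
 =\frac1{\varrho^3-1}
  \begin{bmatrix}(\varrho+1)^2&-\varrho\\-\varrho&\varrho\end{bmatrix}.
\]
Here we used $\sum_j\varrho^{-j}=\sum_j\varrho^{-j}p_j=1/(\varrho-1)$ and
$\sum_j\varrho^{-j}p_j^2=(\varrho+1)^2/(\varrho^3-1)$.

Divide \eqref{expansion} by $s_n=\varrho^{n/2}$ and apply Lemma \ref{slutsky}.
The left-hand side of \eqref{lim1} converges stably, and the conditional law of
the limit given $\cF_\infty$ is $\cN_2(\bzero,Vw\bDelta\bGamma\bDelta)$.
Multiplying out gives $\frac{\varrho(\varrho-1)}{B}w\bDelta\bGamma\bDelta=\bS$.
Thus $\bS$ is positive semidefinite, and this conditional law is
$\cN_2(\bzero,C\bS)$, which is that of $\bS^{1/2}\bN$.

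\medskip

From now on let $C=0$. Then $g=0$, so that $L=G=0$ for any weights, and we use
\eqref{expansion} with $s_n=1$.

\medskip

{\sl Step 2 (proof of \eqref{lim2}):}
By \eqref{affine}, $\ee^h$ is the characteristic function of $M_1$. Hence
$Z_j\distre M_1$ and $\EE\sum_j\varrho^{-j}|Z_j|<\infty$. Take
$t_{n,k}:=\theta p_{n+1-k}$, where $\theta\in\RR$. By \eqref{taylor}, Lemma
\ref{key} applies with $H=\sum_{j\geq1}h(\theta p_j)$, and $\ee^H$ is the
characteristic function of $\sum_{j\geq0}p_{j+1}Z_j$ at $\theta$. By Lemma
\ref{slutsky},
\[
 \varrho^n(\hB_n-B)=\frac{\varrho-1}{\varrho w}\,T_n+\oP(1)
 \to\frac{\varrho-1}{\varrho w}\sum_{j=0}^\infty p_{j+1}Z_j
 \qquad\text{$\cF_\infty$-stably},
\]
which is \eqref{lim2}.

\medskip

{\sl Step 3 (proof of \eqref{lim3}):}
Take $t_{n,k}:=\theta n^{-1/2}$. By \eqref{taylor}, Lemma \ref{key} applies with
$H=-\frac12V_0\theta^2$. Since $T_n=\OP(1)$, \eqref{expansion} gives
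\[
 n^{1/2}(\hA_n-A)=\frac{B}{\varrho-1}\,n^{-1/2}U_n+\oP(1).
\]
By Lemma \ref{slutsky}, this converges stably to a centered normal variable that
is independent of $\cF_\infty$ and has variance $B^2V_0/(\varrho-1)^2$. As
$V_0=D(\varrho^2-1)/(2B)$, this is \eqref{lim3}.
\proofend

\section{Proof of Lemma \ref{linear}}\label{sec_linear}

For either choice of $s_n$, Lemma \ref{growth} and \eqref{variance} give
$\max_{k\leq n}\|M_k\|_2\leq Ks_n$. Hence $\|T_n\|_2\leq Ks_n$ and, by
orthogonality, $\|U_n\|_2\leq Kn^{1/2}s_n$.

If $y_k\to y$ and $\lambda>1$, then
$\sum_{k=1}^n\lambda^{k-1-n}y_{k-1}=\sum_{j=1}^n\lambda^{-j}y_{n-j}
\to y/(\lambda-1)$ by dominated convergence. Applying this to $Y_k$ with
$\lambda=\varrho$ and to $Y_k^2$ with $\lambda=\varrho^2$, we get
\begin{equation}\label{as}
 \varrho^{-n}\Sigma_n\to\frac{w}{\varrho-1},\qquad
 \varrho^{-2n}Q_n\to\frac{w^2}{\varrho^2-1}>0\qquad\text{almost surely}.
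\end{equation}
In particular, $\PP(Q_n>0)\to1$ and $\varrho^{-n}\Sigma_nU_n/n=\oP(s_n)$. Next,
\[
 \varrho^{-n}\sum_{k=1}^nX_{k-1}M_k-\frac{w\,T_n}{\varrho+1}
 =\sum_{k=1}^n\varrho^{k-1-n}(Y_{k-1}-w)M_k .
\]
By the Cauchy--Schwarz inequality, the $L_1$-norm of the right-hand side is at
most $Ks_n\sum_{k=1}^n\varrho^{k-1-n}\|Y_{k-1}-w\|_2=o(s_n)$. So \eqref{normal}
and \eqref{as} yield
\[
 \varrho^n(\hvarrho_n-\varrho)=\frac{\varrho-1}{w}\,T_n+\oP(s_n),\qquad
 n(\hcA_n-\cA)=U_n-T_n+\oP(s_n).
\]
In particular, $\hvarrho_n-\varrho=\OP(\varrho^{-n/2})$ and $\hcA_n=\OP(s_n)$.
Thus $\PP(Q_n>0,\ \hvarrho_n>0)\to1$. On this event, differentiability of $\log$
and $q$ at $\varrho$ gives
\begin{gather*}
 \hB_n-B=\bigl(\varrho^{-1}+\oP(1)\bigr)(\hvarrho_n-\varrho),\\
 n(\hA_n-A)-q(\varrho)\,n(\hcA_n-\cA)
 =n\bigl(q(\hvarrho_n)-q(\varrho)\bigr)\hcA_n
 =\OP(n\varrho^{-n/2}s_n)=\oP(s_n).
\end{gather*}
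This proves \eqref{expansion}.
\proofend

\begin{Rem}\label{strong}
If $C=0$, then $\hA_n\to A$ almost surely, which answers the question in
\cite[Remark 3.6]{Bar}. Indeed, the $M_k$ are then i.i.d.\ by \eqref{affine},
and they are centered. By the strong law of large numbers, almost surely
$U_n=o(n)$, and hence $\max_{k\leq n}|M_k|=o(n)$. For large $n$, \eqref{normal}
and \eqref{as} give
$|\hvarrho_n-\varrho|\leq2\Sigma_nQ_n^{-1}\max_{k\leq n}|M_k|
=o(n\varrho^{-n})$, and then $\hcA_n\to\cA$. So $\hA_n\to q(\varrho)\cA=A$.
\proofend
\end{Rem}

\section{Proof of Lemma \ref{key}}\label{sec_key}

Both exponentials in the assertion have modulus at most $1$, and
$\EE(\xi\mid\cF_\ell)\to\xi$ in $L_1$ as $\ell\to\infty$. So we may assume that
$|\xi|\leq1$ and that $\xi$ is $\cF_\ell$-measurable for some $\ell$. Let
$\ell\leq m<n$, and put
\[
 \varphi_{n,k}(y):=\exp\bigl\{y\varrho^{k-1}g(t_{n,k})+h(t_{n,k})\bigr\},
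 \qquad y\in\RR_+ .
\]
Since $g$ and $h$ are $\CC_-$-valued, $|\varphi_{n,k}|\leq1$ and
$|\varphi_{n,k}'|\leq\varrho^{k-1}|g(t_{n,k})|$. Define
\[
 I_{n,k}:=\EE\Bigl(\xi\prod_{j=1}^k\ee^{\ii t_{n,j}M_j}
                 \prod_{j=k+1}^n\varphi_{n,j}(Y_m)\Bigr),\qquad m\leq k\leq n .
\]
We have to find the limit of $I_{n,n}$.

For $k>m$, the integrands of $I_{n,k}$ and $I_{n,k-1}$ differ only in the factor
with $j=k$. All other factors, including $\xi$, are $\cF_{k-1}$-measurable and
have modulus at most $1$. Conditioning on $\cF_{k-1}$ and using \eqref{affine},
we obtain
\[
 |I_{n,k}-I_{n,k-1}|
 \leq\EE\bigl|\varphi_{n,k}(Y_{k-1})-\varphi_{n,k}(Y_m)\bigr|
 \leq\varrho^{k-1}|g(t_{n,k})|\,\EE|Y_{k-1}-Y_m| .
\]
By Lemma \ref{growth}, $\EE|Y_{k-1}-Y_m|\leq K\varrho^{-m/2}$. Summing over $k$
gives $|I_{n,n}-I_{n,m}|\leq KL\varrho^{-m/2}$.

Keep $m$ fixed and let $n\to\infty$. For $j\leq m$, the numbers $t_{n,j}$,
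$g(t_{n,j})$ and $h(t_{n,j})$ tend to $0$. So
$I_{n,m}\to\EE(\xi\,\ee^{Y_mG+H})$ by bounded convergence, and
\[
 \limsup_{n\to\infty}\bigl|I_{n,n}-\EE(\xi\,\ee^{Y_mG+H})\bigr|
 \leq KL\varrho^{-m/2}.
\]
Finally, $\EE(\xi\,\ee^{Y_mG+H})\to\EE(\xi\,\ee^{wG+H})$ as $m\to\infty$, again
by bounded convergence.
\proofend

\appendix

\vspace*{5mm}

\noindent{\bf\Large Appendix}

\section{Stable convergence}\label{app}

Let $\cG$ be a sub-$\sigma$-field, and let $\bzeta_n$, $n\in\NN$, and $\bzeta$
be $\RR^d$-valued random vectors. The probability space is enlarged, if
necessary, to carry $\bzeta$.

\begin{Def}
We say that $\bzeta_n\to\bzeta$ $\cG$-stably if
$\EE(\xi f(\bzeta_n))\to\EE(\xi f(\bzeta))$ for every bounded continuous
$f:\RR^d\to\RR$ and every bounded real $\cG$-measurable $\xi$. The convergence
is $\cG$-mixing if, in addition, $\bzeta$ is independent of $\cG$.
\end{Def}

Only the conditional law of $\bzeta$ given $\cG$ matters here. By
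$L_1$-approximation one may allow all integrable $\cG$-measurable $\xi$.
Conditioning on $\cG$ then shows that the definition agrees with that in
\cite{Bar,HL}. The following fact is standard, cf.\ \cite[Chapter 3]{HL}.

\begin{Lem}\label{slutsky}
Suppose that
$\EE(\xi\,\ee^{\ii\langle\btheta,\bzeta_n\rangle})
\to\EE(\xi\,\ee^{\ii\langle\btheta,\bzeta\rangle})$
for all $\btheta\in\RR^d$ and all bounded, complex-valued, $\cG$-measurable
$\xi$. Then $\bDelta\bzeta_n+\oP(1)\to\bDelta\bzeta$ $\cG$-stably for every
$\cG$-measurable random $d\times d$ matrix $\bDelta$.
\end{Lem}

\noindent{\bf Proof.}
Let $\Beta$ be a $\cG$-measurable random vector. The hypothesis with
$\xi=\ee^{\ii\langle\btheta',\Beta\rangle}$ and L\'evy's continuity theorem show
that $(\Beta,\bzeta_n)\to(\Beta,\bzeta)$ in distribution. Now let $\Beta$ consist
of a bounded real $\cG$-measurable $\xi$ and the entries of $\bDelta$. By the
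continuous mapping theorem and Slutsky's lemma,
$(\xi,\bDelta\bzeta_n+\oP(1))\to(\xi,\bDelta\bzeta)$ in distribution. Since
$\xi$ is bounded, the assertion follows.
\proofend

\end{document}
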